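# The Witt class via monomial matrices

Claude

*Autonomous unpublished manuscript*

## Introduction.

A class in $H^2(G,A)$, for a discrete group $G$ acting trivially on $A$, describes a central extension of $G$ by $A$. It also assigns an element of $A$ to each flat $G$-bundle over a closed oriented surface. Dymara and Januszkiewicz [DJ2] call the class *equicommutative* if commuting elements of $G$ have commuting lifts, and show that these are exactly the classes unchanged by Fenchel–Nielsen twists. For perfect $G$ they are all induced from a universal one, whose coefficient group $\mathrm{Eq}(G)$ is $H_2G$ modulo the classes of tori.

The group $SL(2,K)$ carries Nekovář's cocycle $w$, with values in the Witt ring $W(K)$ ([Ne], [DJ1]). Its cohomology class reduces to a class $w^I$ with coefficients in the square $I^2(K)$ of the fundamental ideal ([Ne], [Ba]). We give a short proof of the main result of [DJ2].

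**Theorem A** (Theorem 3.1)
*For every infinite field $K$, the class $w^I$ is universal among equicommutative classes of $SL(2,K)$. In particular, $\mathrm{Eq}(SL(2,K))\simeq I^2(K)$.*

The proof in [DJ2] rests on the presentation of $H_2SL(2,K)$ due to Moore and Matsumoto ([Moore], [Mats]), on Suslin's determination of the kernel of its map to $I^2(K)$ ([Su]), and on a case-by-case comparison of Moore's cocycle with $w$ (cf. [Kr-T]). Another route is the spectral sequence of the action on the projective line ([Maz], [Hut], [MT]). Computing its differentials gives an exact sequence $H_2B\to H_2SL(2,K)\to I^2(K)\to0$, where $B$ is the upper triangular group. Theorem A follows once one also shows that $H_2B$ comes from the diagonal subgroup, and identifies the second map with $w$.

Our proof needs no presentation of $SL(2,K)$ or of its Schur multiplier, no spectral sequence, and no knowledge of $H_2B$. Given an equicommutative extension $E$, let $M$ be the abelianization of the preimage of the monomial matrices. The kernel of the extension embeds in $M$, and the Bruhat decomposition defines a map $E\to M$. One multiplication shows that this map fails to be a homomorphism by an image of the Witt cocycle. The only outside inputs are the universal coefficient theorem and two textbook facts about $W(K)$, stated in Section 1. Lifting unipotents by commutators, and using the Bruhat decomposition in a central extension, are classical devices ([St], [Mats], [Moore]). The simplification comes from passing to $M$.

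Two further short computations determine the values of the Witt class on surfaces. Here $\|q\|$ is the dimension of the anisotropic representative of $q\in W(K)$.

**Theorem B** (Theorem 5.4)
*Let $K$ be an infinite field and let $g\ge1$. An element $q\in W(K)$ is the Witt class of a flat $SL(2,K)$-bundle over the closed oriented surface of genus $g$ if and only if $q\in I^2(K)$ and $\|q\|\le4(g-1)$.*

This contains Theorems B and C of [DJ2]. There the "if" part is proved using Markov surfaces, and the upper bound is $4(g-1)+2$, improved to $4(g-1)$ for $K=\mathbf Q$. Whether the better bound holds for all infinite fields is left open in [DJ2, Section 13].

Part I proves Theorem A. Part II, which is not needed for it, proves Theorem B. The characteristic of $K$ is arbitrary throughout.

## I. Equicommutative extensions.

Section 1 fixes the definitions, Section 2 contains the main computation, and Section 3 deduces Theorem A. From now on $K$ is an infinite field and $G=SL(2,K)$.

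### 1. The Witt cocycle.

Let $W(K)$ be the Witt ring of non-degenerate symmetric bilinear forms. For $a\in K^*$ let $[a]$ be the class of the form $\langle a\rangle$, and put $[0]=0$. We use two standard facts ([MH, IV.1.1 and III.5], [EKM, §4]).

**(W1)** The abelian group $W(K)$ is presented by the generators $[a]$, $a\in K^*$, and the relations
$$[at^2]=[a],\qquad [-a]=-[a],\qquad [a]+[b]=[a+b]+[ab(a+b)]\quad(a+b\ne0).$$

**(W2)** The group $I^2(K)$ is generated by the elements $[1]-[a]-[b]+[ab]$. A sum $[a_1]+\dots+[a_m]$ with $a_i\in K^*$ lies in $I^2(K)$ if and only if $m$ is even and $(-1)^{m/2}a_1\cdots a_m$ is a square.

The *Witt cocycle* on $G$ is
$$w(g,h)=[-g_{21}\,(gh)_{21}\,h_{21}].\tag{1.1}$$
We recall why it is a cocycle. It is the inhomogeneous form, at the base vector $(1,0)$, of
$$\mu(v_0,v_1,v_2)=[\det(v_0,v_1)\det(v_1,v_2)\det(v_2,v_0)].$$
This is a $G$-invariant alternating function of three lines in $K^2$, so it suffices to check $\delta\mu=0$ on four distinct lines. We may assume that they are spanned by $(1,0)$, $(t,1)$, $(t+a,1)$, $(t+a+b,1)$. Then $\delta\mu=[ab(a+b)]-[b]+[a+b]-[a]=0$.

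Put
$$x(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad y(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad d(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad n(t)=\begin{pmatrix}0&-t^{-1}\\t&0\end{pmatrix}.$$
Let $U=\{x(r)\}$, $T=\{d(t)\}$ and $B=UT$. Let $N=T\cup n(1)T$ be the group of monomial matrices. With $[g,h]=ghg^{-1}h^{-1}$, we have
$$[d(t),x(r)]=x((t^2-1)r),\qquad d(t)^{-1}y(s)d(t)=y(t^2s),\qquad n(a)n(b)=d(-b/a).\tag{1.2}$$
Every $g\notin B$ has exactly one factorization in $UNU$, namely
$$g=x(g_{11}/g_{21})\,n(g_{21})\,x(g_{22}/g_{21}).\tag{1.3}$$

By (1.2) we have $U\subseteq[B,B]$. The conjugates of $U$ generate $G$, so $G$ is perfect. By the universal coefficient theorem, evaluation on cycles is therefore an isomorphism
$$H^2(G,A)\simeq\mathrm{Hom}(H_2G,A)\tag{1.4}$$
for every abelian group $A$.

A central extension $1\to A\to E\to G\to1$ with a set-theoretic lift $g\mapsto\bar g$ has a cocycle $c$, defined by $\bar g\,\bar h=\overline{gh}\,c(g,h)$. If $gh=hg$, then lifts of $g$ and $h$ commute exactly when $c$ vanishes on the *toral cycle* $[g|h]-[h|g]$ of the bar complex.

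**Definition 1.1.** (cf. [DJ2, Sections 5 and 6])
The extension, its cocycle and its class are *equicommutative* if $c$ vanishes on all toral cycles. The quotient of $H_2G$ by the subgroup generated by their classes is $\mathrm{Eq}(G)$.

Under (1.4) the equicommutative classes form $\mathrm{Hom}(\mathrm{Eq}(G),A)$. Each is thus the image, under a unique coefficient homomorphism, of the class that corresponds to the identity of $\mathrm{Eq}(G)$. This last class is the *universal equicommutative class*.

### 2. The monomial part.

Fix an equicommutative extension $1\to A\to E\to G\to1$ with cocycle $c$. We write $\overline H$ for the preimage of a subgroup $H\le G$. For $g\in E$, the symbol $g_{21}$ refers to the image of $g$ in $G$. Equicommutativity says that *a commutator of two elements of $E$ that lies in $A$ is trivial*. In particular, $\overline U$ and $\overline T$ are abelian.

**Lemma 2.1.**
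*(a) There is a subgroup $U'\le E$, normalized by $\overline T$, that maps isomorphically onto $U$.*
*(b) The group $A$ embeds in $M:=\overline N/[\overline N,\overline N]$.*

Proof. Let $H$ be $U$ or $T$, and let $k\in E$ normalize $\overline H$. Since $\overline H$ is abelian, $u\mapsto[k,u]=(kuk^{-1})u^{-1}$ is an endomorphism of $\overline H$. Its image $[k,\overline H]$ is a subgroup consisting of commutators, so it meets $A$ trivially.

(a) Let $k$ lift some $d(t)$ with $t^2\ne1$, and put $U'=[k,\overline U]$. This group maps onto $U$ by (1.2), and does so injectively. It is normalized by $\overline T$, because $\overline T$ centralizes $k$ and normalizes $\overline U$.

(b) Let $k$ lift $n(1)$. The subgroup $[k,\overline T]$ is normalized by $k$ and by $\overline T$, which together generate $\overline N$, and the quotient of $\overline N$ by it is abelian. Hence it equals $[\overline N,\overline N]$. $\diamond$

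We write $M$ additively and regard $A$ as a subgroup of $M$.

Every $g\in E$ can be written as $unu'$ with $u,u'\in U'$ and $n\in\overline N$. The factor $n$ depends only on $g$. Indeed, if $g\notin\overline B$, then (1.3) determines $u$ and $u'$. If $g\in\overline B$, then $n\in\overline T$ is the image of $g$ under the projection $\overline B=U'\rtimes\overline T\to\overline T$. So we may define
$$\varphi\colon E\to M,\qquad \varphi(unu')=\text{the class of }n.$$
For $u,u'\in U'$ and $\tau\in\overline T$, the definition and Lemma 2.1(a) give
$$\varphi(ugu')=\varphi(g),\qquad \varphi(\tau g)=\varphi(g\tau)=\varphi(g)+\varphi(\tau),\qquad\varphi(g^{-1})=-\varphi(g).\tag{2.1}$$

The subgroup $nU'n^{-1}$ is the same for all $n\in\overline N\setminus\overline T$, and is therefore normalized by $\overline T$. It maps isomorphically onto $\{y(s)\mid s\in K\}$. Let $y'(s)$ be its element over $y(s)$, and put
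$$f(s)=\varphi(y'(s)).$$
By (1.2) and (2.1),
$$f(0)=0,\qquad f(t^2s)=f(s),\qquad f(-s)=-f(s).\tag{2.2}$$

**Lemma 2.2.**
*For all $g,h\in E$,*
$$\varphi(gh)=\varphi(g)+\varphi(h)+f(-g_{21}\,(gh)_{21}\,h_{21}).\tag{2.3}$$

Proof. Put $a=g_{21}$ and $b=h_{21}$. If $ab=0$, then $g$ or $h$ lies in $U'\overline T$, and (2.1) applies. Otherwise write $g=u_1nu_2$ and $h=u_3n'u_4$, where $u_i\in U'$ and $n,n'$ lie over $n(a),n(b)$. Then $nu_2u_3n^{-1}=y'(s)$ for some $s\in K$, and
$$gh=u_1\cdot y'(s)\cdot nn'\cdot u_4.$$
The element $nn'$ lies over $d(-b/a)$. Hence $\varphi(gh)=f(s)+\varphi(g)+\varphi(h)$ by (2.1). The same expression gives $(gh)_{21}=-sb/a$, so the argument of $f$ in (2.3) is $sb^2$. $\diamond$

Let $\omega\colon H_2G\to W(K)$ be the evaluation map, $\omega(z)=\langle w,z\rangle$.

**Proposition 2.3.**
*There is a homomorphism $F\colon W(K)\to M$ with $F([s])=f(s)$. It satisfies*
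$$\langle c,z\rangle=F(\omega(z))\qquad\text{for all }z\in H_2G.\tag{2.4}$$

Proof. For $g=y'(a)$ and $h=y'(b)$, formula (2.3) reads
$$f(a+b)=f(a)+f(b)-f(ab(a+b)).$$
Together with (2.2), this gives all the relations in (W1), so $F$ exists. Now apply $\varphi$ to $\bar g\,\bar h=\overline{gh}\,c(g,h)$, where $g,h\in G$. Since $A\subseteq\overline T$, formulae (2.1) and (2.3) give
$$c(g,h)-F(w(g,h))=\varphi(\bar g)+\varphi(\bar h)-\varphi(\overline{gh}).$$
The right-hand side is a coboundary, so it vanishes on cycles. $\diamond$

### 3. Universality.

**Theorem 3.1.** (Theorem A)
*The map $\omega$ induces an isomorphism $\mathrm{Eq}(G)\to I^2(K)$. Consequently, the class of $w$ comes from a unique class $w^I\in H^2(G,I^2(K))$. This class is equicommutative, and every equicommutative class in $H^2(G,A)$ is its image under a unique homomorphism $I^2(K)\to A$.*

Proof. Formula (1.1) gives $w(g,h)=w(h,g)$ whenever $gh=hg$, so $\omega$ factors through $\mathrm{Eq}(G)$. Let $J$ be the image of $\omega$.

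*Step 1: the map $\mathrm{Eq}(G)\to J$ is injective.* Apply Proposition 2.3 to the universal equicommutative class. The left-hand side of (2.4) is then the image of $z$ in $A=\mathrm{Eq}(G)$. Since $A$ embeds in $M$, this image vanishes whenever $\omega(z)=0$.

*Step 2: $J\subseteq I^2(K)$.* Apply Proposition 2.3 to $E=G$, with $A$ trivial. Then $M=N/\{d(t^2)\mid t\in K^*\}$, and by (1.3) the element $F([s])=\varphi(y(s))$ is the class of $n(s)$ for $s\ne0$. Write $\omega(z)=[a_1]+\dots+[a_m]$ with $a_i\in K^*$. Formula (2.4) says that $n(a_1)\cdots n(a_m)=d(t^2)$ for some $t$. By (1.2), $m$ is even and $(-1)^{m/2}a_1\cdots a_m$ is a square. So $\omega(z)\in I^2(K)$ by (W2).

*Step 3: $J\supseteq I^2(K)$.* By (1.4), the cocycle $w$ becomes a coboundary modulo $J$. Thus there is a function $\psi\colon G\to W(K)/J$ with
$$w(g,h)\equiv\psi(g)+\psi(h)-\psi(gh).$$
The left-hand side vanishes if one of $g,h,gh$ lies in $B$. Hence $\psi$ is a homomorphism on $B$ and on $N$, it vanishes on $U\subseteq[B,B]$, and $\psi(ugu')=\psi(g)$ for $u,u'\in U$. By (1.3) we get $\psi(g)=\psi(n(g_{21}))$ for $g\notin B$.

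Take $g=y(s)$ with $s\neq0$, and $h=n(1)$. Then $(gh)_{21}=h_{21}=1$, so $-[s]\equiv\psi(n(s))$. Applying $\psi$ to the relation
$$n(1)\,n(-a)\,n(ab)\,n(-b)=d(a)\,d(a^{-1})=1$$
gives $[1]-[a]+[ab]-[b]\in J$. These elements generate $I^2(K)$.

This proves the first assertion. The others follow from it by (1.4). $\diamond$

**Remark 3.2.**
For the universal equicommutative extension, $F$ is an isomorphism. Indeed, it maps $I^2(K)$ bijectively onto $A$ by (2.4) and the theorem. The induced map $W(K)/I^2(K)\to N/[N,N]$ sends $[s]$ to the class of $n(s)$, so it is onto, and it is injective by the computation in Step 2. Thus the Witt group itself is the abelianization of the preimage of the monomial matrices.

## II. Values on surfaces.

Section 4 proves the bound in Theorem B by exhibiting an isotropic vector. Section 5 constructs the bundles. As in [DJ2], they are assembled from one-holed tori and pairs of pants; here a product of two triangular matrices supplies both kinds of piece.

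We work in the extension $\widehat G=G\times W(K)$, with product
$$(X,p)(Y,q)=(XY,\ p+q+w(X,Y)),$$
and identify $q\in W(K)$ with the central element $(1,q)$. Note that $(X,0)^{-1}=(X^{-1},0)$.

A flat bundle over the surface of genus $g$ is given by monodromies $X_j,Y_j\in G$ with $\prod_{j=1}^g[X_j,Y_j]=1$. Its *Witt class* $q$ is the value of $\omega$ on the image of the fundamental class, so $q\in I^2(K)$ by Theorem 3.1. Milnor's classical formula ([Mil]; it holds for any central extension) states that, for arbitrary lifts $\widehat X_j,\widehat Y_j\in\widehat G$,
$$q=\prod_{j=1}^g[\widehat X_j,\widehat Y_j].$$
So the Witt classes in genus $g$ are exactly the elements of $W(K)$ that are products of $g$ commutators in $\widehat G$.

The norm $\|q\|$ is the least dimension of a form representing $q$, and an isotropic form is never of least dimension ([MH, III.1]). Anisotropic forms are diagonalizable, so $q$ is a sum of $\|q\|$ symbols $[a]$. For $q\in I^2(K)$ the norm is even.

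### 4. The sharp bound.

For $X\in G\setminus B$ put $\rho(X)=(\operatorname{tr}X-2)/X_{21}$. The next identity is a variant of one familiar from the theory of Dedekind sums (cf. [RG]).

**Lemma 4.1.**
*If $a=X_{21}$, $b=Y_{21}$ and $c=(XY)_{21}$ are non-zero, then*
$$\rho(X)+\rho(Y)-\rho(XY)=\frac{(a+b-c)^2}{abc}.$$

Proof. Let $Z=XY$. The $21$-entries of $Z=XY$, $X=ZY^{-1}$ and $Y=X^{-1}Z$ give
$$c=aY_{11}+bX_{22},\qquad a=cY_{22}-bZ_{22},\qquad b=cX_{11}-aZ_{11}.$$
Multiplying these by $c$, $a$, $b$ respectively and adding, we obtain
$$a^2+b^2+c^2=bc\operatorname{tr}X+ac\operatorname{tr}Y-ab\operatorname{tr}Z.$$
Add $2ab-2ac-2bc$ to both sides and divide by $abc$. $\diamond$

**Proposition 4.2.**
*A Witt class $q$ in genus $g\ge1$ satisfies $\|q\|\le4g-4$.*

Proof. Let $L_1,\dots,L_{4g}$ be the sequence $X_1,Y_1,X_1^{-1},Y_1^{-1},\dots,X_g^{-1},Y_g^{-1}$, and put $P_i=L_1\cdots L_i$. Use the lifts $(X_j,0)$, $(Y_j,0)$ in Milnor's formula. Since $P_{4g}=1$, the term $w(P_{4g-1},L_{4g})$ vanishes, and we get
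$$q=\sum_{i=1}^{4g-2}[-a_ib_ic_i],\qquad a_i=(P_i)_{21},\quad b_i=(L_{i+1})_{21},\quad c_i=(P_{i+1})_{21}.\tag{4.1}$$
If some $a_ib_ic_i$ is zero, then $\|q\|\le4g-3$, and we are done because $\|q\|$ is even.

Otherwise none of $P_1,\dots,P_{4g-1}$ and none of the $L_i$ lies in $B$. Let $\theta$ be any function from $G\setminus B$ to an abelian group with $\theta(X^{-1})=-\theta(X)$. Telescoping and using $P_{4g-1}=L_{4g}^{-1}$, we find
$$\sum_{i=1}^{4g-2}\bigl(\theta(P_i)+\theta(L_{i+1})-\theta(P_{i+1})\bigr)=\sum_{i=1}^{4g}\theta(L_i)=0.\tag{4.2}$$
For $\theta=\rho$, Lemma 4.1 turns this into
$$\sum_{i=1}^{4g-2}\frac{(a_i+b_i-c_i)^2}{a_ib_ic_i}=0.$$
By (4.1), the diagonal form with entries $-1/(a_ib_ic_i)$ represents $q$. If the vector $(a_i+b_i-c_i)_i$ is non-zero, this form is isotropic. Then $\|q\|<4g-2$, and we are done again.

If the vector is zero, then $c_i=a_i+b_i$, and (W1) gives $[a_ib_ic_i]=[a_i]+[b_i]-[c_i]$ for all $i$. Now (4.2) with $\theta(X)=[X_{21}]$ shows that $q=0$. $\diamond$

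### 5. Products of conjugacy classes.

For $s,t\in K^*$ write $s\sim t$ if $st$ is a square. Let $K^\circ=K^*\setminus\{\pm1\}$. Since $K$ is infinite, $K^\circ$ meets every square class.

For $z\in K^\circ$ let $C(z)$ be the conjugacy class of $(d(z),0)$ in $\widehat G$. The cocycle $w$ vanishes on $N\times N$, so $(n(1),0)$ conjugates $(d(z),0)$ to its inverse. Hence $C(z)=C(z)^{-1}$, and every element of $C(z)C(z)$ is a commutator.

**Lemma 5.1.**
*If $X\in G$ has an eigenvalue $z\in K^\circ$, then $(X,[zX_{21}])\in C(z)$.*

Proof. Choose $Y\in G$ with $XY=Yd(z)$. Then
$$w(X,Y)=[-X_{21}\,zY_{21}^2]=-[zX_{21}].$$
The last equality also holds when $Y_{21}=0$, since then $X_{21}=0$. Therefore $(X,[zX_{21}])(Y,0)=(XY,0)=(Y,0)(d(z),0)$. $\diamond$

**Lemma 5.2.**
*Let $a,b,z\in K^\circ$ and $\alpha,\beta\in K^*$ satisfy $z\sim-\alpha\beta ab$. Then*
$$C(z)\cdot([\alpha]+[\beta])\subseteq C(a)\,C(b).$$

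Proof. Put
$$X=\begin{pmatrix}a&r\\0&a^{-1}\end{pmatrix},\qquad Y=\begin{pmatrix}b&0\\ \alpha b&b^{-1}\end{pmatrix}.$$
Choose $r$ so that $\operatorname{tr}XY=ab+(ab)^{-1}+r\alpha b$ equals $z+z^{-1}$. We have $z(XY)_{21}=z\alpha b/a\sim-\beta$. By Lemma 5.1,
$$(X,0)\in C(a),\qquad (Y,[\alpha])\in C(b),\qquad (XY,-[\beta])\in C(z).$$
So $(X,0)(Y,[\alpha])=(XY,[\alpha])$ lies in both sides of the claimed inclusion. The left side is a single conjugacy class, and the right side is invariant under conjugation. $\diamond$

**Lemma 5.3.**
*Let $m\ge1$ and $q=[\alpha_1]+\dots+[\alpha_{4m-2}]$, with $\alpha_i\in K^*$. If $z\in K^\circ$ and $z\sim-\alpha_1\cdots\alpha_{4m-2}$, then every element of $C(z)\cdot q$ is a product of $m$ commutators.*

Proof. For $m=1$ use Lemma 5.2 with $a=b$. For $m>1$ write
$$q=[\alpha_1]+[\alpha_2]+q'+q'',\qquad q'=[\alpha_3]+[\alpha_4],\qquad q''=[\alpha_5]+\dots+[\alpha_{4m-2}].$$
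Choose $a,b\in K^\circ$ with $a\sim-\alpha_3\alpha_4$ and $b\sim-\alpha_5\cdots\alpha_{4m-2}$. Then $z\sim-\alpha_1\alpha_2ab$, so Lemma 5.2 gives
$$C(z)\cdot q\subseteq(C(a)\cdot q')\,(C(b)\cdot q'').$$
By induction, the first factor consists of commutators, and the second of products of $m-1$ commutators. $\diamond$

**Theorem 5.4.** (Theorem B)
*For $g\ge1$, the Witt classes of flat $G$-bundles in genus $g$ are exactly the elements $q\in I^2(K)$ with $\|q\|\le4g-4$.*

Proof. The conditions are necessary by Theorem 3.1 and Proposition 4.2. Conversely, suppose that $q$ satisfies them. If $g=1$, then $q=0$ is the class of the trivial bundle.

Let $g\ge2$. Adding terms $[1]+[-1]$ if needed, write $q=[\alpha_1]+\dots+[\alpha_{4g-4}]$ with $\alpha_i\in K^*$. By (W2) the product of the $\alpha_i$ is a square, so there is $z\in K^\circ$ with
$$z\sim-\alpha_1\alpha_2\sim-\alpha_3\cdots\alpha_{4g-4}.$$
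Put $q'=[\alpha_1]+[\alpha_2]$, and let $q''$ be the sum of the remaining $4(g-1)-2$ symbols. Since $1\in C(z)C(z)$, we have $q\in(C(z)\cdot q')(C(z)\cdot q'')$. By Lemma 5.3, $q$ is a product of $1+(g-1)$ commutators. $\diamond$
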